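\documentclass[onecolumn,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et~al.}}

\begin{document}

\title{Proof of the local Landau criterion for a harmonically trapped one-dimensional Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy transferred to a harmonically trapped Bose-Einstein condensate by a wide moving obstacle. Simulations and a local density model by Feng and Davis [arXiv:1909.13657] indicated that superfluidity breaks down when the flow over the obstacle reaches the local speed of sound. We prove this for the time-dependent one-dimensional Gross-Pitaevskii equation in the Thomas-Fermi limit. If the flow stays subsonic, the obstacle leaves behind much less energy than one black soliton. If the obstacle ever exceeds the local critical height, at any subsonic or supersonic speed, it transfers a finite fraction of the energy of the whole condensate. The second result makes no assumption about the form of the wake, and follows from a new inequality between the fluxes of four conserved quantities. We deduce that a sweep at constant speed has no critical velocity, and that a sweep at a constant fraction of the local speed of sound has a sharp onset, exactly at the fraction given by hydraulic theory.
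\end{abstract}

\maketitle

\section{Introduction}
A superfluid can pass an obstacle without gaining energy, provided that it moves slowly enough. Landau related the limiting speed to the spectrum of elementary excitations~\cite{Landau}, and for a uniform dilute Bose-Einstein condensate (BEC) his criterion gives the speed of sound. Experiments with laser beams have consistently found lower thresholds. Raman \etal\ observed the onset of heating in a stirred BEC in 1999~\cite{Raman}. In 2007 Engels and Atherton swept a wide penetrable barrier once through an elongated BEC, and saw excitations at about a tenth of the central speed of sound~\cite{Engels}. Subsonic thresholds were later measured in oblate gases as well~\cite{Neely,Desbuquois}.

The usual explanation is that the criterion should be applied locally~\cite{Frisch}. A repulsive obstacle thins the fluid and speeds it up, so the flow can be sonic at the obstacle while it is subsonic far away. For wide obstacles in one dimension (1D) this gives the hydraulic threshold of Hakim~\cite{Hakim}, which was developed further in Refs.~\cite{Pavloff,Watanabe}. Leszczyszyn \etal\ calculated the wake and the drag beyond this threshold~\cite{Leszczyszyn}. They assumed that the flow consists of a steady transition joined to dispersive shocks, and tested this assumption numerically. Feng and Davis showed numerically that the same threshold, applied along the path of the obstacle, accounts for the trapped experiment of Engels and Atherton~\cite{Feng}.

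Rigorous work has concentrated on steady flows in uniform systems. Mari\c{s} constructed such flows in 1D~\cite{Maris}, and Lin and Wei treated higher dimensions~\cite{LinWei}. Recently Arcoya \etal\ extended the 1D existence theory and proved that there is no steady flow at speeds just below that of sound~\cite{Arcoya}. Adiabatic theorems are also available~\cite{Gang,Bachmann}, but they follow the instantaneous ground state under slow driving and so do not reach a finite Mach number.

The loss of a steady flow does not by itself imply that energy is transferred. The fluid could settle into another state, steady or fluctuating, that carries the same current over the obstacle and leaves no wake. Indeed, further steady states have recently been found numerically above the critical velocity in two dimensions~\cite{Geracitano}. We know of no published argument that excludes such behaviour at the hydraulic threshold, with or without a trap.

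In this paper we prove the local criterion directly from the time-dependent Gross-Pitaevskii equation (GPE) in a harmonic trap. We first state the results and apply them to sweeps at constant speed. We then show that fluctuations of any size are unable to carry the incident current over a supercritical obstacle, and deduce a lower bound on the energy transfer. Next we bound the transfer from above for a subcritical obstacle. Finally, we combine the bounds to find the critical fraction in the experiment proposed in Ref.~\cite{Feng}.

\section{Model}

\subsection{Summary of the Feng and Davis study}
Feng and Davis simulated the experiment of Ref.~\cite{Engels} in three dimensions, and found that the energy transfer has no sharp threshold as a function of obstacle speed. To explain this they reduced the problem to 1D and integrated a local rate of energy transfer along the path. The rate was taken from simulations of a uniform gas. They then proposed that the speed, height and width of the obstacle should follow the local speed of sound, chemical potential and healing length. Their simulations of this protocol with the trapped 1D GPE showed a sudden onset of excitations. This is the equation that we study.

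\subsection{Model}
We measure length in units of the Thomas-Fermi radius, energy per atom in units of the chemical potential $\mu$, and density and speed in units of the central Thomas-Fermi density and speed of sound. The GPE is then
\begin{equation}
i\eps\psi_t=-\tfrac12\eps^2\psi_{xx}+(W+|\psi|^2-1)\psi,\qquad W=x^2+U(y,t),\qquad y=\frac{x-X(t)}{\sigma}.
\label{eq:GP}
\end{equation}
Here $\eps=\hbar\omega_x/\sqrt2\mu$ sets the healing length and $\sigma$ is the width of the obstacle. We write $\nu=\eps/\sigma$ and $\partial=\eps\partial_x$.

A \emph{protocol} consists of a smooth path $X(t)$ and a smooth profile $U(y,t)\geq0$ for $0\leq t\leq T$, both independent of $\eps$ and $\sigma$. We assume that $U$ and its derivatives decay faster than any power of $y$, uniformly in $t$, and that $U$ is nondecreasing for $y\leq0$ and nonincreasing for $y\geq0$. Its height is $U_0(t)=U(0,t)$. This includes a Gaussian beam of variable power and width. Positive constants $c$ and $C$ may depend on the protocol, but never on $\eps$ or $\sigma$.

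Let $\rho_0(x)=(1-x^2)_+$ be the Thomas-Fermi density. Up to conserved terms, the energy of the condensate in the trap is
\begin{equation}
E[\psi]=\int\left[\tfrac12|\partial\psi|^2+\tfrac12(|\psi|^2-\rho_0)^2+(x^2-1)_+|\psi|^2\right]dx .
\end{equation}
The initial state is the ground state $\phi>0$, which minimises $E$ and solves $\partial^2\phi=2(x^2+\phi^2-1)\phi$. We define the energy transfer as
\begin{equation}
\Delta E(t)=E[\psi(t)]-E[\phi].
\end{equation}
This is the energy that remains if the obstacle is removed suddenly at time $t$. In our units the energy $\mu N$ of the whole condensate is of order one, and that of a black soliton is of order $\eps$.

We use some standard facts. The function $\phi$ is a Schwartz function with $\phi\leq1$, and smooth trial functions show that $E[\phi]\to0$ as $\eps\to0$. On any compact subset of $(-1,1)$ we have $\phi=\sqrt{\rho_0}+O(\eps^2)$ in $C^1$~\cite{Ignat,Gallo}, so the equation for $\phi$ also bounds $\phi_{xx}$ there. The solution of Eq.~(\ref{eq:GP}) remains a Schwartz function on $[0,T]$~\cite{Carles}, which justifies the integrations by parts below.

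\section{Results for the time-dependent Gross-Pitaevskii equation}

\subsection{Energy transfer on either side of the threshold}
Let $v=|\dot X|$ and $\rho_X=\rho_0(X(t))$. In hydraulic theory the density $\rho$ and speed $u$ in the frame of the obstacle satisfy $\rho u=\rho_Xv$ and $u^2/2+\rho+U=v^2/2+\rho_X$. At fixed current, $u^2/2+\rho$ is least at the sonic point $u^2=\rho$. The flow therefore becomes sonic at the height~\cite{Hakim}
\begin{equation}
U_c(t)=\rho_X+\tfrac12v^2-\tfrac32(\rho_Xv)^{2/3}.
\label{eq:Uc}
\end{equation}
Our results show that this height is the threshold for the full dynamics.

\begin{theorem}\label{th:above}
Suppose that $|X|<1$, $v>0$ and $U_0>U_c$ at some time $t_0$. Let $I\subset[0,T]$ be any closed interval of positive length containing $t_0$. There is a $\delta>0$ such that
\begin{equation}
\max_{t\in I}\Delta E(t)\geq\delta\qquad\text{whenever }\eps/\sigma\leq\delta\text{ and }\sigma\leq\delta .
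\end{equation}
\end{theorem}

\begin{theorem}\label{th:below}
Suppose that $U_0(0)=0$, and that $|X|<1$, $v^2<\rho_X$ and $U_0<U_c$ for all $t\in[0,T]$. There is a $\delta>0$ such that, whenever $\eps/\sigma\leq\delta$ and $\sigma^2/\eps\leq\delta$,
\begin{equation}
\Delta E(t)\leq C\sigma\ \text{ for all }t,\qquad \Delta E(t)\leq C\sigma^2\ \text{ if }U_0(t)=0 .
\end{equation}
\end{theorem}

The term of order $\sigma$ is the energy of the depression that travels with the obstacle. Once the beam has been ramped off, what remains is a fraction of order $\sigma^2/\eps$ of the energy of one black soliton. Both theorems apply when the width is a large fixed number of healing lengths and the cloud is sufficiently long.

\subsection{Sweeps at constant speed}
We can write $U_c=\rho_XH(M)$, where $M=v/\sqrt{\rho_X}$ is the local Mach number and
\begin{equation}
H(M)=1+\tfrac12M^2-\tfrac32M^{2/3}.
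\end{equation}
For $0<h<1$, the inequality $H(M)<h$ holds exactly when $M_-(h)<M<M_+(h)$. Solving the cubic for $M^{2/3}$ gives
\begin{equation}
M_\pm(h)=\left[2\cos\frac{\pi\mp\arccos(1-h)}{3}\right]^{3/2}.
\label{eq:Mpm}
\end{equation}

\begin{corollary}
Let an obstacle of fixed height $0<U_0<1$ move at constant speed $v$ from outside the cloud past its centre. For every $0<v<M_+(U_0)$, the quantity $\max_t\Delta E$ stays bounded away from zero as $\eps/\sigma\to0$ and $\sigma\to0$.
\end{corollary}

\begin{proof}
If $v\leq1$, the obstacle passes a point with $\rho_X=v^2$, where $U_c=0$. If $1<v<M_+(U_0)$, then $U_c=H(v)<U_0$ at the centre. Theorem~\ref{th:above} applies in both cases.
\end{proof}

Thus a sweep of the kind used in Ref.~\cite{Engels} has no nonzero critical velocity in this limit, as Feng and Davis inferred from their simulations.

\section{Energy transfer above the threshold}
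Theorem~\ref{th:above} must cover flows with arbitrarily many solitons and zeros of the density, so we use only exact balance laws. If little energy is transferred, the fluxes arriving at the obstacle must be those of the undisturbed cloud. We show that these fluxes cannot be carried to the top of the obstacle.

The use of positive fluxes to obtain local bounds goes back to Kato~\cite{Kato}, and Ref.~\cite{HKV} develops it for the cubic Schr\"odinger equation. Sums of squares have been used to bound time averages in viscous flows~\cite{Chernyshenko}. The new ingredient here is the inequality of Lemma~\ref{lem:slope}.

\subsection{Conservation laws}
Define
\[
n=|\psi|^2,\quad j=\mathrm{Im}(\psi^*\partial\psi),\quad k=|\partial\psi|^2,\quad q=\mathrm{Im}(\partial\psi^*\partial^2\psi),\quad l=|\partial^2\psi|^2 .
\]
With $\Theta=W+n$, Eq.~(\ref{eq:GP}) and its $x$ derivative give
\begin{align*}
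n_t+j_x&=0, & j_t+(k-\tfrac14\partial^2n)_x&=-n\Theta_x,\\
k_t+q_x&=-2j\Theta_x, & q_t+(l-\tfrac14\partial^2k)_x&=-3k\Theta_x+\tfrac12\eps^2(\Theta_xn_{xx}-\Theta_{xx}n_x).
\end{align*}
We combine these into the first four densities of the Zakharov-Shabat hierarchy~\cite{ZS} and their fluxes,
\begin{equation}
\begin{aligned}
A_0&=n, & A_1&=j, & A_2&=k+n^2, & A_3&=q+3nj,\\
B_0&=j, & B_1&=k+\tfrac12n^2, & B_2&=q+2nj, & B_3&=l+3nk+\tfrac32j^2+n^3+\tfrac98(\partial n)^2 .
\end{aligned}
\end{equation}
With $D_0=D_2=0$, $D_1=n/4$ and $D_3=k/4+3n^2/8$, they satisfy
\begin{equation}
\partial_tA_r+\partial_x(B_r-\partial^2D_r)=-rW_xA_{r-1}+\tfrac12\delta_{r3}\eps^2(W_xn_{xx}-W_{xx}n_x).
\label{eq:laws}
\end{equation}

For a polynomial $p(\xi)=\sum_{r=0}^3p_r\xi^r$ we write $A[p]=\sum p_rA_r$ and $B[p]=\sum p_rB_r$. We measure the size of a quantity near the obstacle by
\[
\langle f\rangle=\frac1\sigma\int\frac{f}{1+y^2}\,dx,\qquad\text{so that }\langle1\rangle=\pi .
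\]
Let the coefficients $p_r(y,t)$ and their time derivatives be smooth and bounded, with $|\partial_y^ap_r|\leq C(1+|y|)^{-a-1}$ for $a=1,2,3$. Multiplying Eq.~(\ref{eq:laws}) by $p_r$ and moving the derivatives onto $p_r$ and $W$, we obtain
\begin{equation}
\frac{d}{dt}\int A[p]\,dx=\int\left(A[p_t]-2xA[p_\xi]\right)dx+\frac1\sigma\int\left\{(B-\dot XA)[p_y]-U_yA[p_\xi]\right\}dx+O(\nu^2)\langle n+k+n^2\rangle,
\label{eq:virial}
\end{equation}
where $p_t$ is taken at fixed $y$ and $\xi$.

We also need the effect of a change of frame. We write $f\simeq g$ when $f-g$ is a combination of $\partial^2n$ and $\partial^2(n^2)$ with coefficients independent of $\psi$. We write $f\preceq g$ when $f\leq g$ up to such a combination. Let a tilde denote quantities formed from $\tilde\psi=\psi e^{-iux/\eps}$. Then
\begin{gather*}
\tilde j=j-un,\qquad \tilde k=k-2uj+u^2n,\\
\tilde q\simeq q-3uk+3u^2j-u^3n,\qquad \tilde l\simeq l-4uq+6u^2k-4u^3j+u^4n,
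\end{gather*}
and substitution gives
\begin{equation}
\tilde A[p(\xi)]\simeq A[p(\xi-u)],\qquad \tilde B[p(\xi)]\simeq(B-uA)[p(\xi-u)].
\label{eq:boost}
\end{equation}
These are algebraic identities in the values of $\psi$, $\partial\psi$ and $\partial^2\psi$ at one point. We may therefore use a different $u$ at each point.

\subsection{Uniform bounds}
The Thomas-Fermi cloud at rest has densities $A^0=(\rho_0,0,\rho_0^2,0)$ and fluxes $B^0=(0,\rho_0^2/2,0,\rho_0^3)$.

\begin{lemma}\label{lem:bounds}
For any protocol, for $\sigma\leq1$ and for sufficiently small $\nu$,
\begin{gather}
\int_0^T\Big\langle\sum_{r=0}^3|A_r|\Big\rangle dt\leq C,\label{eq:local}\\
\int\Big(|A_3|+(1+|x|)\sum_{r=0}^2|A_r-A_r^0|\Big)dx\leq C\sqrt{E[\psi(t)]}.\label{eq:close}
\end{gather}
\end{lemma}

\begin{proof}
The total energy $E_W=\int(k/2+n^2/2+Wn)\,dx$ is initially bounded and obeys $\dot E_W=\int W_tn\,dx\leq C\langle n\rangle$. Take $p=\xi\arctan y$ in Eq.~(\ref{eq:virial}). By $|j|\leq\sqrt{nk}$ and Young's inequality, the last two terms are together at least $\frac14\langle k+n^2\rangle-C$. The integrals of $|j|$ and $|x|n$ are at most $C\sqrt{E_W}$, since the atom number is conserved. Hence
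\[
\sup_tE_W\leq C+C\int_0^T\langle k+n^2\rangle dt\leq C+C\sup_t\sqrt{E_W},
\]
so $E_W$, $E[\psi]$ and $\int_0^T\langle k+n^2\rangle dt$ are bounded.

Next consider
\[
\mathcal H=\int\left[l+6nk+(\partial n)^2+2n^3+4W(k+n^2)+4W^2n\right]dx .
\]
The first four terms form the next invariant of the equation without a potential~\cite{ZS}. Their integral changes only through the term $-iW\psi/\eps$ in $\psi_t$, at the rate $\int[-W_x(4q+12nj)+2\eps^2W_{xxx}j]\,dx$. Using Eq.~(\ref{eq:laws}) for the other terms, we find
\[
\dot{\mathcal H}=\int\left[-4W_xnj+2\eps^2W_{xxx}j+4W_t(k+n^2+2Wn)\right]dx\leq C\mathcal H+C\langle1+k+n^2+B_3\rangle .
\]
Here we used $|xnj|\leq x^2k+n^3$ for the trap and $|nj|\leq n^2+B_3$ for the obstacle.

Now take $p=\xi^3\arctan y$ in Eq.~(\ref{eq:virial}). Since $|A_3|\leq C\sqrt{B_3(k+n^2)}$, the last two terms are at least $\frac12\langle B_3\rangle-C\langle1+k+n^2\rangle$. Since also $|A_3|\leq\sqrt k(\sqrt l+3n^{3/2})$, the integrals of $|A_3|$ and $|x|A_2$ are at most $C\sqrt{\mathcal H}$. Thus $\int_0^T\langle B_3\rangle dt\leq C+C\sup_t\sqrt{\mathcal H}$, and Gr\"onwall's inequality gives
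\[
\sup_t\mathcal H\leq C\Big(1+\mathcal H(0)+\sup_t\sqrt{\mathcal H}\Big).
\]
Multiplying the ground state equation by $x^2\phi$ gives $\int x^2[k/2+(x^2+n-1)n]\,dx=\frac12\eps^2\int n\,dx$ at $t=0$. This bounds $\int(x^2k+x^4n)\,dx$, and the equation itself then bounds $\int l\,dx$. So $\mathcal H(0)$ is bounded, and hence so are $\sup_t\mathcal H$ and $\int_0^T\langle B_3\rangle dt$. This proves Eq.~(\ref{eq:local}).

For Eq.~(\ref{eq:close}), each of $|j|$, $k$, $|n^2-\rho_0^2|$ and $|A_3|$ is bounded by a product with one factor $\sqrt k$ or $|n-\rho_0|$. That factor has $L^2$ norm at most $\sqrt{2E}$. The other factor, including the weight, is bounded in $L^2$ by the estimates above. For $A_0$ we use the Cauchy-Schwarz inequality on $|x|\leq2$, and the bound $\int_{|x|>2}(1+|x|)n\,dx\leq E\leq C\sqrt E$.
\end{proof}

\subsection{Flow up the side of an obstacle}
In this subsection we scale the incident current to one. By the \emph{stream} $u$ we mean the plane wave with velocity $u>0$ and density $\rho=1/u$. In hydraulic theory it occurs at the height
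\begin{equation}
s=\tfrac32-\tfrac12u^2-1/u\leq0
\label{eq:s}
\end{equation}
relative to the sonic level. The inverse $u(s)$ has a subsonic branch $u\leq1$ and a supersonic branch $u\geq1$.

A \emph{flux functional} is an expression $F=B[p]+b$, where the polynomial $p$ and the number $b$ depend on $s$. We define
\begin{equation}
\mathcal LF=B[p_s]+b_s-A[p_\xi].
\end{equation}
By Eq.~(\ref{eq:laws}), this plays the role of the derivative of $F$ with respect to height in a time-averaged flow on a gentle slope.

\begin{lemma}\label{lem:slope}
Fix $s_1>0$ and either branch $u(s)$, and let $\kappa=(1-e^{-4s_1})/8$. There is a flux functional $\Psi$ with the following properties.

(i) Its coefficients are locally of bounded variation, continuous for $s<s_1$, and zero for $s>s_1$.

(ii) For $s\leq0$, its value on the stream $u(s)$ is $-\kappa$.

(iii) As a measure in $s$, $\mathcal L\Psi\preceq0$ for all values of $\psi$, $\partial\psi$ and $\partial^2\psi$.
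\end{lemma}

On average, then, $\Psi$ can only decrease on the way up the obstacle, and it is zero above $s_1$. It must be nonnegative at the foot, whereas the undisturbed stream makes it negative.

\begin{proof}
Let $z=\xi-u$, $\eta=n-\rho$ and $\Sigma=\tilde k+\eta^2/2$. We use four functionals that vanish on the stream $u$, and evaluate them with Eq.~(\ref{eq:boost}):
\begin{align*}
F_0&=B[1]-1=\tilde j+u\eta,\\
F_1&=B[z]-\tfrac12\rho^2=\Sigma+\rho\eta+u\tilde j,\\
F_2&=B[\tfrac12z^2-\rho]+\tfrac12\rho\simeq\tfrac12\tilde q+\eta\tilde j+\tfrac12u(\tilde k+\eta^2),\\
F_3&=B[z^3-3\rho z]+\tfrac12\rho^3\simeq\tilde l+3\eta\tilde k+\tfrac32\tilde j^2+\tfrac98(\partial n)^2+\eta^2(n+\tfrac12\rho)+u(\tilde q+3\eta\tilde j).
\end{align*}
Write $F'=(ds/du)\mathcal LF$. Since $ds/du=\rho^2-u$ and $d\rho/du=-\rho^2$, a polynomial $p(z,\rho)$ gives
\[
F'\simeq-\tilde B[p_z]-\rho^2\left(\tilde A[p_z]+(\tilde B+u\tilde A)[p_\rho]\right)+db/du,
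\]
where the tilded brackets act on powers of $z$. In particular $F_1'=-\tilde j-\rho^2\eta$ and $F_3'\simeq-3\tilde q-6\eta\tilde j-\frac32\rho^2\eta^2$, and we obtain
\begin{equation}
F_0'=0,\qquad(uF_1)'=\Sigma,\qquad F_2'=-\Sigma,\qquad F_3'\simeq-6F_2+3u\Sigma-\tfrac32(\rho^2-u)\eta^2 .
\label{eq:primes}
\end{equation}

For $d\geq0$ let $Q_d=F_3+2(u+d)F_2+(\rho+d^2/4)\Sigma$. This is a sum of squares:
\begin{equation}
Q_d\simeq\left|\partial^2\tilde\psi+i\left(u+\frac d2\right)\partial\tilde\psi-\eta\tilde\psi\right|^2+\frac38(\partial n)^2+\frac52\left(\tilde j+\frac{3u+d}5\eta\right)^2+\left(\rho+\frac{u^2}{10}+\frac{2ud}5+\frac{d^2}{40}\right)\eta^2 .
\label{eq:sos}
\end{equation}
To check this, note that $2\,\mathrm{Re}(\tilde\psi^*\partial^2\tilde\psi)=\partial^2n-2\tilde k$ and $-\eta\,\partial^2n\simeq(\partial n)^2$. The first square is therefore equivalent to
\[
\tilde l+(u+d/2)^2\tilde k+n\eta^2+(2u+d)(\tilde q+\eta\tilde j)+2\eta\tilde k+(\partial n)^2 .
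\]
Subtracting it from $Q_d$ leaves
\[
n\tilde k+\tfrac32\tilde j^2+\tfrac18(\partial n)^2+(3u+d)\eta\tilde j+(\rho+u^2+ud+\tfrac18d^2)\eta^2,
\]
and Eq.~(\ref{eq:sos}) follows from $n\tilde k=\tilde j^2+(\partial n)^2/4$.

\emph{Below the sonic level.} On the supersonic branch we take $\Psi_0=uF_1-F_0$. Then $\Psi_0'=\Sigma\geq0$ and $ds/du<0$ for $u>1$, so $\mathcal L\Psi_0\leq0$. On the subsonic branch we take
\begin{equation}
\Psi_0=(6-u^3)F_3+(36u-16u^3+5u^4)F_2+25(F_2+uF_1-F_0).
\label{eq:Psi0}
\end{equation}
With $d=8-16u/3>0$, Eq.~(\ref{eq:primes}) gives
\begin{align*}
-\Psi_0'&\simeq3u^2F_3+(48u^2-26u^3)F_2+(18u-16u^3+8u^4)\Sigma+\tfrac32(6-u^3)(\rho^2-u)\eta^2\\
&=3u^2Q_d+\tfrac13u\,(45-144u+144u^2-40u^3)\,\Sigma+\tfrac32(6-u^3)(\rho^2-u)\eta^2 .
\end{align*}
The cubic in the second term equals $10(1-u)(1-2u)^2+(64u^2-94u+35)$. This is positive on $[0,1]$, because the quadratic has discriminant $-124$. Also $\rho^2-u=ds/du>0$ for $u<1$. Hence $\mathcal L\Psi_0\preceq0$ on this branch too.

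\emph{Above the sonic level.} Let $\Psi_*$ be $\Psi_0$ with its coefficients frozen at $u=\rho=1$, where $F_1-F_0=\Sigma$. We claim that
\begin{equation}
\Psi_*\succeq0,\qquad4\Psi_*-\mathcal L\Psi_*\succeq\tfrac12 .
\label{eq:sonic}
\end{equation}
On the supersonic branch $\Psi_*=\Sigma$ and $-\mathcal L\Psi_*=n$, so the claim follows from $2\eta^2+\eta+1\geq7/8$. On the subsonic branch $\Psi_*=5Q_4$, and its polynomial has derivative $5(3z^2+10z+2)$. Put $\zeta=\tilde j+7\eta/5$. Then
\[
-\tfrac15\mathcal L\Psi_*=3\tilde k+3n^2+10\tilde j+2n\geq5+10\zeta-6\eta,
\]
while Eq.~(\ref{eq:sos}) gives $4Q_4\succeq10\zeta^2+12\eta^2$. The two right-hand sides add up to at least $7/4$, which proves the claim.

Finally we set
\[
\Psi=\begin{cases}\Psi_0-\kappa,&s\leq0,\\ e^{-4s}\Psi_*-\frac18(e^{-4s}-e^{-4s_1}),&0<s\leq s_1,\\ 0,&s>s_1.\end{cases}
\]
Properties (i) and (ii) hold by construction, and the coefficients are locally absolutely continuous for $s<s_1$. For $0<s<s_1$ we have $\mathcal L\Psi=e^{-4s}(\mathcal L\Psi_*-4\Psi_*+\frac12)$, and the jump at $s_1$ contributes $-e^{-4s_1}\Psi_*\,\delta(s-s_1)$. Both have the required sign by Eq.~(\ref{eq:sonic}).
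\end{proof}

\subsection{Application to the harmonically trapped BEC}
\label{sec:proof1}
We now prove Theorem~\ref{th:above}. By continuity we may replace $I$ by a closed subinterval on which $|X|<1$, $v>0$ and $U_0>U_c$, and on which either $v^2\leq\rho_X$ throughout or $v^2\geq\rho_X$ throughout. After a reflection, $\dot X=-v$ there. Define
\[
c_*=(\rho_Xv)^{1/3},\qquad s(y,t)=\frac{U(y,t)-U_c}{c_*^2},\qquad s_0(t)=-\frac{U_c}{c_*^2}.
\]
Then $s_0$ is the height~(\ref{eq:s}) of the stream $u=v/c_*$, which has density $\rho_X/c_*^2$ and stays on one branch.

Apply Lemma~\ref{lem:slope} to that branch with $s_1=\frac12\min_Is(0,t)$. Convolve $\Psi$ in $s$ with a narrow nonnegative mollifier, and call the result $B[P(\xi,s)]+b(s)$. Convolution commutes with $\mathcal L$, so (iii) now holds with smooth coefficients. If the mollifier is narrow enough, all coefficients vanish for $s\geq3s_1/2$, and the value at $s_0(t)$ on the stream $v/c_*$ is at most $-\kappa/2$ for all $t\in I$.

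Choose a smooth $g(t)\geq0$, supported inside $I$, with $\int g\,dt=1$. In Eq.~(\ref{eq:virial}) we take
\[
p=\frac{g}{c_*^3}\,P\!\left(\frac{\xi+v}{c_*},s(y,t)\right)\ \text{ for }y<0,\qquad p=0\ \text{ for }y\geq0 .
\]
This is smooth because $P$ vanishes near $y=0$. Let a hat denote quantities formed from $c_*^{-1}\psi e^{ivx/\eps}$, with $\partial$ replaced by $c_*^{-1}\partial$. The rescaling divides $A_r$ by $c_*^{r+2}$ and $B_r$ by $c_*^{r+3}$. For $y<0$ we have $s_y\geq0$, so Eq.~(\ref{eq:boost}) and (iii) give
\[
(B-\dot XA)[p_y]-U_yA[p_\xi]\simeq g\,s_y\left(\hat B[P_s]-\hat A[P_\xi]\right)\preceq-g\,\partial_yb(s).
\]
The omitted multiples of $\partial^2n$ and $\partial^2(n^2)$ have smooth coefficients that vanish near $y=0$ and decay rapidly. After two integrations by parts they contribute $O(\nu^2)\langle n+n^2\rangle$. Integrating Eq.~(\ref{eq:virial}) over time and using Eq.~(\ref{eq:local}), we obtain
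\begin{equation}
0\leq\int g\,b(s_0)\,dt+\iint\left(A[p_t]-2xA[p_\xi]\right)dx\,dt+C\nu^2 .
\label{eq:integrated}
\end{equation}

Let $p^\infty$ be the limit of $p$ as $y\to-\infty$. In the double integral we first replace $p$ by $p^\infty$ on $x<X$. The difference decays rapidly in $y$, so by Eq.~(\ref{eq:local}) this costs at most $C\sigma$. We then replace $A$ by $A^0$, which by Eq.~(\ref{eq:close}) costs at most $C_0\max_I\sqrt{E[\psi]}$. The constant $C_0$ depends only on $T$, on the constant in Eq.~(\ref{eq:close}), and on bounds for the coefficients of $p^\infty$ and $p^\infty_t$.

The Thomas-Fermi cloud satisfies $\partial_xB_r^0=-2xrA^0_{r-1}$. Together with an integration by parts in time, this gives
\[
\iint_{x<X}\left(A^0[p^\infty_t]-2xA^0[p^\infty_\xi]\right)dx\,dt=\int(B^0-\dot XA^0)[p^\infty]\Big|_{x=X}dt .
\]
The last integrand is $g$ times the value of $B[P(\xi,s_0)]$ on the stream $v/c_*$. Adding $g\,b(s_0)$ therefore gives at most $-g\kappa/2$, and Eq.~(\ref{eq:integrated}) becomes
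\begin{equation}
\frac\kappa2\leq C_0\max_{t\in I}\sqrt{\Delta E(t)+E[\phi]}+C(\sigma+\nu^2).
\label{eq:final}
\end{equation}
Since $E[\phi]\to0$, Theorem~\ref{th:above} follows. \hfill$\square$

\section{Superfluid flow below the threshold}
To prove Theorem~\ref{th:below} we compare $\psi$ with a steady flow carried along by the obstacle. We use a modulated energy~\cite{LinZhang} in the factorised form of Ref.~\cite{LM}, and add a weighted momentum of the kind used for dark solitons by B\'ethuel \etal~\cite{BGS}. The weight expresses the fact that sound escapes from a subsonic obstacle. In this section $\rho$ and $u$ denote the density and laboratory velocity of the comparison flow.

\subsection{Steady flow around the obstacle}
At each time we seek a density ratio $R(y,t)$, tending to one at infinity, that solves
\begin{equation}
-\frac{\nu^2}2\frac{(\sqrt R)_{yy}}{\sqrt R}+\frac{v^2}2\left(\frac1{R^2}-1\right)+\rho_X(R-1)+U=0 .
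\label{eq:steady}
\end{equation}
For $\nu=0$, the hypotheses give a smooth solution $R_0$ with $c\leq R_0\leq1$ and $\rho_X-v^2/R_0^3\geq c$. Setting $\sqrt R=\sqrt{R_0}+f$ turns Eq.~(\ref{eq:steady}) into
\[
\left[-\tfrac12\nu^2\partial_y^2+2R_0(\rho_X-v^2/R_0^3)\right]f=\tfrac12\nu^2(\sqrt{R_0})_{yy}+O(f^2).
\]
For small $\nu$, the operator on the left maps $(1+y^2)^{-3}$ to a function at least $c(1+y^2)^{-3}$. By the maximum principle its inverse is bounded, uniformly in $\nu$, in the norm $\sup(1+y^2)^3|f|$. The contraction principle gives a smooth solution $f=O(\nu^2)$ in this norm. Differentiating the equation gives the same bound for any fixed number of $y$ and $t$ derivatives. When $U_0=0$ the solution is $R=1$.

Let $\chi$ and $\chi_1$ be smooth cutoff functions of $x-X(t)$ with values in $[0,1]$, independent of $\eps$ and $\sigma$. We take $\chi=1$ near $x=X$ and $\chi_1=1$ on a neighbourhood of the support of $\chi$. Let $K$ be the moving interval that supports $\chi_1$. Define
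\[
\bar R=1+\chi(R-1),\qquad\rho=\phi^2\bar R,\qquad u=\dot X(1-1/\bar R),\qquad\Phi=\sqrt\rho\,\exp\left(\frac i\eps\int_{-\infty}^xu\,dx'\right).
\]
We choose $K$ so short that it stays in a compact subset of $(-1,1)$ and, for small $\nu$ and $\eps$,
\begin{equation}
(u-\dot X)^2\leq(1-c)\rho\quad\text{on }K .
\label{eq:subsonic}
\end{equation}

The errors of $\Phi$ in the continuity and Euler equations are
\[
f_1=\rho_t+(\rho u)_x,\qquad f_2=u_t+\left(\tfrac12u^2+\rho+W-\frac{\partial^2\sqrt\rho}{2\sqrt\rho}\right)_x .
\]
Let $D=\partial_t+\dot X\partial_x$. Using the equation for $\phi$, we find
\[
f_1=\phi^2D\bar R+\dot X(\phi^2)_x(\bar R-1),\qquad f_2=Du+\left((\phi^2-\rho_X)(\bar R-1)-\frac{\partial\phi\,\partial\bar R}{2\phi\bar R}+\mathcal R\right)_x,
\]
where $\mathcal R$ is the left side of Eq.~(\ref{eq:steady}) evaluated at $\bar R$. The operator $D$ produces no factor $1/\sigma$. Furthermore $\phi^2-\rho_X=O(\sigma|y|+\eps^2)$ on $K$, and $\mathcal R$ vanishes unless $|y|\geq c/\sigma$. It follows that
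\begin{equation}
|f_1|+|\partial f_1|+|f_2|\leq\frac C{1+y^2},
\label{eq:residual}
\end{equation}
and that $f_1$ vanishes outside the support of $\chi$.

\subsection{Energy of the excitations}
Write $\psi=\Phi Z$ and $\eta=n-\rho$, and define
\[
e=\tfrac12\rho|\partial Z|^2+\tfrac12\eta^2,\qquad\mathcal E=\int e\,dx,\qquad\Sigma=\rho|\partial Z|^2+\tfrac12\eta^2 .
\]
Initially $Z=1$. We work up to the first time at which $\max_K\big||Z|-1\big|$ reaches a small fixed number $a_0$. Until then we can write $Z=ae^{i\theta/\eps}$ on $K$. With $w=\theta_x$, the GPE there becomes
\begin{equation}
\eta_t+(u\eta+nw)_x=-f_1,\qquad w_t+(uw+\Lambda)_x=-f_2,\qquad\Lambda=\frac{\delta\mathcal E}{\delta\eta}=\frac{w^2}2+\eta-\frac{\partial(\rho\,\partial a)}{2\rho a}.
\label{eq:hydro}
\end{equation}
The variation of $\mathcal E$ under $\delta\rho=\rho f$, at fixed $\eta$ and $w$, is
\[
\Gamma[f]=\frac12\int\rho\left[f\left(w^2-\frac{(\partial a)^2}{a^2}\right)-\left(a-\frac1a\right)\partial a\,\partial f\right]dx,
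\]
so that $|\Gamma[f]|\leq C\int(|f|+|\partial f|)e\,dx$. For a weight $G$ supported in $K$, integration by parts with $\eta=\rho(a^2-1)$ gives
\[
\int\left[\Lambda(G\eta)_x+nw(Gw)_x\right]dx=\int G_x\Sigma\,dx-\Gamma[(G\rho)_x/\rho].
\]
Combining this identity with Eq.~(\ref{eq:hydro}), we obtain
\begin{align}
\frac{d\mathcal E}{dt}&=-\int u_x\Sigma\,dx+\Gamma[f_1/\rho]-\int(\Lambda f_1+nwf_2)\,dx,\label{eq:dE}\\
\frac d{dt}\int G\eta w\,dx&=\int\left[G_x\Sigma+(G_t+uG_x-Gu_x)\eta w-G(wf_1+\eta f_2)\right]dx-\Gamma[(G\rho)_x/\rho].\label{eq:dP}
\end{align}
Outside $K$, the product $nw$ stands for $\rho\,\mathrm{Im}(Z^*\partial Z)$. There $\rho=\phi^2$ and $u=f_1=0$, and the energy balance holds whether or not $Z$ has zeros.

We choose
\[
G=\chi_1(u-\dot X-\omega),\qquad\omega(y)=\omega_0e^{\lambda\arctan y},\qquad\mathcal F=\mathcal E+\int G\eta w\,dx .
\]
We fix $\lambda$ large, then $\omega_0>0$ small, and then take $\nu$ small. By Eq.~(\ref{eq:subsonic}), $c\,\mathcal E\leq\mathcal F\leq C\mathcal E$ when $a_0$ and $\sup\omega$ are small. There are three kinds of contribution to $\dot{\mathcal F}$.

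First consider the part $G_0=\chi_1(u-\dot X)$ of the weight. It satisfies $G_0\rho=-\chi_1\dot X\phi^2$, and both $\partial_xG_0-u_x$ and $\partial_tG_0+u\partial_xG_0-G_0u_x$ are bounded. Its quadratic terms in Eq.~(\ref{eq:dP}), added to the first two terms of Eq.~(\ref{eq:dE}), are therefore at most $C\mathcal E$.

Second, the part $-\chi_1\omega$ contributes
\[
-\frac1\sigma\int\chi_1\omega_y\left[\rho(\partial a)^2\left(1+\frac1{2a^2}\right)+\left(\frac\rho2+\eta\right)w^2+\frac{\eta^2}2+(u-\dot X)\eta w\right]dx .
\]
The bracket is at least $ce$ by Eq.~(\ref{eq:subsonic}). The other quadratic terms involve derivatives of $\chi_1$, $\rho$, $u$ or $\omega_y$. Since $\omega/(1+y^2)=\omega_y/\lambda$, they are at most
\[
C\mathcal E+C\left(\frac1\lambda+\nu\lambda\right)\frac1\sigma\int\chi_1\omega_ye\,dx .
\]
With our choice of parameters the total is at most $C\mathcal E-c\langle\chi_1e\rangle$.

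Third, there are the forcing terms containing $f_1$ and $f_2$. We integrate the last term of $\Lambda$ by parts and use Eq.~(\ref{eq:residual}). The region $\chi_1=1$ contributes at most $C\sigma\langle\chi_1\sqrt e\rangle+C\mathcal E$. Elsewhere $f_1=0$ and $|f_2|\leq C\sigma^2$, and the contribution is at most $C\sigma^2\sqrt{\mathcal E}$ because the atom number is bounded.

Young's inequality gives $C\sigma\langle\chi_1\sqrt e\rangle\leq c\langle\chi_1e\rangle+C\sigma^2$. Adding the three contributions, we arrive at
\[
\dot{\mathcal F}\leq C\mathcal F+C\sigma^2,\qquad\text{and hence}\qquad\mathcal E\leq C\sigma^2 .
\]
This in turn controls the amplitude:
\[
\max_K(a-1)^2\leq C\int_K\left[(a-1)^2+|a-1||a_x|\right]dx\leq\frac{C\mathcal E}\eps\leq\frac{C\sigma^2}\eps .
\]
When $\sigma^2/\eps$ is small the value $a_0$ is never reached, so the estimate holds on all of $[0,T]$.

Finally, the ground state equation gives
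\[
\Delta E=\frac12\int\left[\phi^2|\partial(\psi/\phi)|^2+(n-\phi^2)^2\right]dx .
\]
The functions $\bar R-1$, $\partial\bar R$ and $u$ are supported in $K$ and have squared $L^2$ norm $O(\sigma)$, so $\Delta E\leq C(\mathcal E+\sigma)$. When $U_0=0$ we have $\Phi=\phi$ and $\Delta E=\mathcal E$. This proves Theorem~\ref{th:below}. \hfill$\square$

\section{The critical velocity fraction in a harmonically trapped condensate}
We can now treat the experiment proposed by Feng and Davis, with the beam ramped on and off smoothly. Fix a fractional height $0<h<1$ and a duration $T<\pi/M_+(h)$. Let $\vartheta(t)\in[0,1]$ be smooth, zero at $t=0$ and $t=T$, and equal to one on an interval $I$. The protocol
\[
X(t)=\sin[M(T/2-t)],\qquad U(y,t)=h\,\vartheta(t)\,\rho_X\,e^{-2\rho_Xy^2}
\]
moves at the fraction $M$ of the local speed of sound, with a width proportional to the local healing length.

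\begin{corollary}
In the limit $\eps/\sigma\to0$ and $\sigma^2/\eps\to0$,
\begin{align}
\max_t\Delta E\to0\quad\text{and}\quad\Delta E(T)/\eps\to0&\qquad\text{if }0<M<M_-(h),\\
\liminf\,\max_t\Delta E\geq c\,[h-H(M)]^2&\qquad\text{if }M_-(h)<M<M_+(h),
\end{align}
where $c>0$ is independent of $M$.
\end{corollary}

\begin{proof}
For $M<M_-$ we have $U_0\leq h\rho_X<U_c$ at all times, and Theorem~\ref{th:below} applies. For $M_-<M<M_+$ we use the argument of Sec.~\ref{sec:proof1} on $I$. There $s_0=-H(M)/M^{2/3}$ and $s(0,t)=[h-H(M)]/M^{2/3}$ are constant in time, so $\kappa\geq c[h-H(M)]$. The coefficients of $P(\xi,s_0)$ are then also constant in time, and are bounded uniformly in $M$. The constants in Lemma~\ref{lem:bounds} are uniform on this compact family of protocols. Hence $C_0$ is uniform, and Eq.~(\ref{eq:final}) gives $\liminf\max_I\Delta E\geq(\kappa/2C_0)^2$.
\end{proof}

The critical fraction is therefore exactly $M_-(h)$, as given by Eq.~(\ref{eq:Mpm}). For $h=0.24$, the height used in Refs.~\cite{Engels,Feng}, we have $M_-\approx0.43$ and $M_+\approx1.62$. Reference~\cite{Feng} quotes the lower onset $0.211$ for a simulation in which an obstacle eight healing lengths wide is switched on abruptly. Our result concerns smooth switching and the limit above, so it makes no statement about that run.

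\section{Conclusions}
We have proved that the local speed of sound at the top of a wide obstacle sets the critical velocity of a harmonically trapped 1D condensate. Below the threshold the obstacle leaves behind less energy than one black soliton. Above it, the energy transfer reaches a finite fraction of $\mu N$, whatever form the flow takes. This establishes the absence of a threshold at constant speed, and the sharp onset at constant Mach number, that Feng and Davis found numerically~\cite{Feng}.

The results have some limitations. We have not evaluated the constants. The lower bound concerns the largest energy reached during the sweep, and does not exclude the obstacle later reabsorbing some of it. We have also not proved that excitations are suppressed for $M>M_+$. Finally, the subsonic part of Lemma~\ref{lem:slope} relies on a conservation law that is special to the cubic equation in 1D. It remains open whether the threshold is equally sharp when radial motion matters, as it did in the experiment of Engels and Atherton.

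\end{document}
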